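\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
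\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Frobenius and the centers of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent
We compare the coherent center of a dg category, its Hochschild cohomology, with the center of its homotopy category. In prime characteristic, the characteristic homomorphism between them is an F-isomorphism for every smooth dg category. This remains true when the homotopy category is replaced by the graded endomorphism ring of a single generator. For every finite-dimensional algebra over a perfect field of prime characteristic, we show that Hochschild cohomology, the center of the derived category, and the center of the Yoneda algebra have the same spectrum. Consequently, the finite generation condition of support variety theory can be read off the Yoneda algebra, without any Koszul hypothesis, and it is invariant under all singular equivalences of Gorenstein algebras. An algebra of dimension eight shows that the results on Yoneda algebras fail in characteristic zero.

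\vspace{\baselineskip}
\noindent MSC: 16E40 (primary), 18G80, 18N10 (secondary).

\vspace{\baselineskip}
\noindent Keywords: Graded centers, characteristic homomorphism, obstruction theory, Hochschild cohomology, F-isomorphisms, Yoneda algebras, support varieties.
\end{abstract}

\section*{Introduction}

An element of a ring is central if it commutes with all others. Once there are homotopies between morphisms, this definition splits in two. One can ask for families of endomorphisms that commute with everything up to homotopy, or one can make the homotopies part of the data and ask that they be coherent. For a bicategory, the first choice gives the center of the classifying category, and the second gives the Drinfeld center. Meir and Szymik~\cite{MS} relate the two by a {\em characteristic homomorphism}, show that it can have a kernel and miss elements, and describe the obstructions. Szymik~\cite{Szymik} treats simplicial categories in the same spirit. These theories leave open how far apart the two centers can be.

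The question is most pressing for derived categories. There the coherent center is Hochschild cohomology, and the other one is the graded center of a triangulated category~\cite{BF,KY}. Both are used to attach varieties to objects~\cite{SS,EHSST,BIK}, but they are not the same ring, and the second can be very large even for hereditary categories~\cite{KY}. Linckelmann~\cite{Linckelmann} compared them modulo nilpotent ideals for blocks of finite groups. For a finite-dimensional algebra there is a third candidate, the center of the Yoneda algebra of the simple modules. Hochschild cohomology maps to it with nilpotent kernel~\cite{SS}. The map is onto for Koszul algebras~\cite{BGSS}. In general, Briggs and G\'elinas~\cite{BG} identify the image with an~$\mathrm{A}_\infty$-center, whose definition involves all higher products.

We show that in characteristic~$p$ all of these differences are purely inseparable. For every smooth dg category, the characteristic homomorphism has nilpotent kernel, and there is a power~$q$ of~$p$ such that the~$q$-th power of every homogeneous central element is in the image (Theorem~\ref{thm:smooth}). Thus it is an F-isomorphism in the sense of Quillen~\cite{Quillen}. It is even enough for an element to be central in the graded endomorphism ring of one generator. For a finite-dimensional algebra, with no assumption of Koszulity, formality, or finite generation, all three centers are F-isomorphic (Theorem~\ref{thm:algebras}). As a consequence, the finite generation condition~(Fg) holds if and only if the Yoneda algebra is finite over a finitely generated central subalgebra (Theorem~\ref{thm:Fg}). Erdmann and Solberg~\cite{ES} proved this criterion for Koszul algebras. We show that it holds for all algebras over perfect fields of prime characteristic, and that it is false in characteristic zero (Theorem~\ref{thm:zero}).

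The proofs are short, and their ingredients have a history. Raising to~$p$-th powers in order to pass a bounded number of obstructions is familiar from Quillen's theorem, especially in the form given to it by Mathew, Naumann, and Noel~\cite{MNN}. The closest precedent that we know is due to Jones and McCleary~\cite{JM}, who use it to produce classes in the string homology of elliptic manifolds. What we add is that mere centrality suffices to start this process for Hochschild cohomology, and that smoothness brings it to an end.

Section~\ref{sec:review} fixes notation, and Section~\ref{sec:powers} isolates the effect of Frobenius on obstructions. The main result is proved in Section~\ref{sec:smooth}, together with a variant for bimodules that act trivially on the homotopy category. Section~\ref{sec:algebras} treats finite-dimensional algebras, and Section~\ref{sec:zero} contains the counterexample.

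\section{A review of centers}\label{sec:review}

We work over a field~$k$, with cohomological gradings. All dg categories are small; see~\cite{Keller} for background. Whenever the letter~$p$ appears, the characteristic of~$k$ is the prime~$p$.

\begin{definition}
The {\em graded center}~$\rmZ^*(\bfH)$ of a graded category~$\bfH$ consists, in degree~$n$, of the families~$\eta=(\eta_X\in\bfH^n(X,X))$ such that
\[
\eta_Yf=(-1)^{n|f|}f\eta_X
\]
for all homogeneous~$f\colon X\to Y$. It is a graded commutative ring.
\end{definition}

\begin{example}
If there is only one object, this is the graded center of a graded algebra. A triangulated category gives a graded category with morphisms~$\Hom^n(X,Y)=\Hom(X,\Sigma^nY)$, and we recover the graded center of~\cite{BF,KY}.
\end{example}

Let~$\bfC$ be a dg category. Its bar construction is the bimodule~$B=\bigoplus_{s\geqslant0}B_s$ with
\[
B_s=\bigoplus_{X_0,\dots,X_s}\bfC(X_0,-)\ot\bfC(X_1,X_0)[1]\ot\cdots\ot\bfC(X_s,X_{s-1})[1]\ot\bfC(-,X_s).
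\]
It is a cofibrant resolution of the diagonal bimodule~$\bfC$. The terms of bar degree less than~$s$ form a cofibrant sub-bimodule~$B_{<s}$. For a bimodule~$M$, the complex~$\rmC^*(\bfC,M)$ of bimodule maps~$B\to M$ computes the Hochschild cohomology~$\HH^*(\bfC,M)$. We write~$\HH^*(\bfC)$ if~$M=\bfC$.

An {\em algebra over~$\bfC$} is a dg category~$\bfD$ together with a dg functor~$\bfC\to\bfD$ that is the identity on objects. In this case~$R=\rmC^*(\bfC,\bfD)$ is a dg algebra under the cup product. The cochains that vanish on~$B_{<s}$ form a dg ideal~$F^s$, we have~$F^sF^t\subseteq F^{s+t}$, and~$R/F^s$ is the complex of maps~$B_{<s}\to\bfD$. In particular, $R/F^1=\prod_X\bfD(X,X)$.

\begin{definition}
The {\em characteristic homomorphism} is the map
\[
\chi\colon\HH^*(\bfC,\bfD)\longrightarrow\rmH^*(R/F^1)=\prod_X\rmH^*\bfD(X,X).
\]
For~$\bfD=\bfC$ it takes values in~$\rmZ^*(\rmH^*\bfC)$.
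\end{definition}

\begin{definition}
A homomorphism~$f\colon S\to Z$ of graded commutative~$\bbF_p$-algebras is a {\em uniform F-isomorphism} if there is a power~$q$ of~$p$ such that~$s^q=0$ for all homogeneous~$s$ in the kernel and~$z^q\in f(S)$ for all homogeneous~$z\in Z$.
\end{definition}

Such a map induces a homeomorphism of homogeneous prime spectra; see~\cite[Appendix~B]{Quillen}. If~$p$ is odd, elements of odd degree have square zero, so that only even degrees matter. We write~$Z_\red$ for the quotient of~$Z$ by the ideal generated by its homogeneous nilpotent elements. This is a reduced commutative ring.

\begin{proposition}\label{prop:formal}
Let~$f\colon S\to Z$ and~$g\colon Z\to Z'$ be homomorphisms of graded commutative~$k$-algebras.
\begin{enumerate}
\item Suppose that~$gf$ is a uniform F-isomorphism. If~$f$ is one, so is~$g$. If the kernel of~$g$ is nilpotent, then both~$f$ and~$g$ are.
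\item If~$f$ is a uniform F-isomorphism and~$k$ is perfect, then~$S_\red$ is a finitely generated~$k$-algebra if and only if~$Z_\red$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose~$q$ large enough to serve for all hypotheses. In~(1), the image of~$g$ contains that of~$gf$, and the kernel of~$f$ is contained in that of~$gf$. Suppose that~$f$ is a uniform F-isomorphism and~$g(z)=0$. Then~$z^q=f(s)$ with~$gf(s)=0$, so that~$z^{q^2}=0$. Suppose instead that the kernel of~$g$ is nilpotent, and let~$z$ be homogeneous, of even degree if~$p$ is odd. We have~$g(z)^q=gf(s)$ for some homogeneous~$s$. Then~$(z^q-f(s))^q=0$, which says~$z^{q^2}=f(s^q)$.

For~(2), let~$S_0$ and~$Z_0$ be the subrings of~$q$-th powers in~$S_\red$ and~$Z_\red$. Frobenius identifies them with~$S_\red$ and~$Z_\red$, and we have inclusions
\[
S_0\subseteq Z_0\subseteq S_\red\subseteq Z_\red.
\]
A finitely generated commutative algebra over a perfect field is finite over its subring of~$q$-th powers. So if~$S_\red$ is finitely generated, then~$Z_0$ is a finite~$S_0$-module. If~$Z_\red$ is finitely generated, then~$S_\red$ is a finite~$Z_0$-module.
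\end{proof}

\section{Obstructions and powers}\label{sec:powers}

Let~$R$ be a dg algebra with a chain~$R=F^0\supseteq F^1\supseteq\cdots$ of dg ideals such that~$F^sF^t\subseteq F^{s+t}$. Each~$\rmH^*(F^s/F^{s+1})$ is a bimodule over~$\rmH^*(R/F^1)$, and it contains the obstructions to lifting classes from~$R/F^s$ to~$R/F^{s+1}$.

\begin{proposition}\label{prop:powers}
Let~$\eta\in\rmH^n(R/F^1)$, where~$n$ is even or~$p=2$. Suppose that~$\eta\xi=\xi\eta$ for all~$s\geqslant1$ and all~$\xi\in\rmH^*(F^s/F^{s+1})$. Then~$\eta^{p^s}$ lifts to~$\rmH^*(R/F^{s+1})$ for every~$s\geqslant0$.
\end{proposition}

\begin{proof}
There is nothing to prove for~$s=0$. Let~$s\geqslant1$ and put~$\theta=\eta^{p^{s-1}}$. By induction, there is a homogeneous~$a\in R$ that represents~$\theta$ modulo~$F^1$ and satisfies~$\rmd a\in F^s$. Let~$\xi$ be the class of~$\rmd a$ in~$\rmH^*(F^s/F^{s+1})$. The element
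\[
\rmd(a^p)=\sum_{i=0}^{p-1}a^i(\rmd a)a^{p-1-i}
\]
lies in~$F^s$, and its class in~$\rmH^*(F^s/F^{s+1})$ is
\[
\sum_{i=0}^{p-1}\theta^i\xi\theta^{p-1-i}=p\,\theta^{p-1}\xi=0.
\]
Hence there is~$b\in F^s$ with~$\rmd(a^p-b)\in F^{s+1}$, and~$a^p-b$ represents~$\theta^p$ modulo~$F^1$.
\end{proof}

\begin{corollary}\label{cor:stages}
Let~$\bfD$ be an algebra over a dg category~$\bfC$, and let~$\eta\in\rmZ^n(\rmH^*\bfD)$, where~$n$ is even or~$p=2$. Then~$\eta^{p^s}$ lifts to the cohomology of~$\rmC^*(\bfC,\bfD)/F^{s+1}$ for every~$s\geqslant0$.
\end{corollary}

\begin{proof}
The differential on~$F^s/F^{s+1}$ is the internal one. Since~$k$ is a field, the cohomology is, up to a shift,
\[
\prod_{X_0,\dots,X_s}\Hom_k\bigl(\rmH^*\bfC(X_1,X_0)\ot\cdots\ot\rmH^*\bfC(X_s,X_{s-1}),\,\rmH^*\bfD(X_s,X_0)\bigr).
\]
The two actions of~$\eta$ compose the values of such a map with~$\eta_{X_0}$ and with~$\eta_{X_s}$. They agree because~$\eta$ is central in~$\rmH^*\bfD$. Proposition~\ref{prop:powers} applies.
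\end{proof}

\begin{remark}
A cocycle of degree zero in~$\rmC^*(\bfC,\bfC)/F^3$ provides an endomorphism of every object, a commuting homotopy for every morphism, and a witness that these homotopies respect composition. This is the kind of structure carried by an object of the Drinfeld center of a bicategory. The cases~$s=1$ and~$s=2$ above are the linear counterparts of the two differentials in~\cite{MS}. For a dg category there are infinitely many further stages, and each of them costs another~$p$-th power. We therefore need a reason for the process to stop.
\end{remark}

\section{Smooth dg categories}\label{sec:smooth}

In this section, maps between bimodules are taken in the derived category of~$\bfC$-bimodules, unless stated otherwise.

\subsection{The length of the diagonal}

A bimodule is {\em free} if it is a direct sum of shifts of the representable bimodules~$\bfC(X,-)\ot\bfC(-,Y)$.

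\begin{definition}
A bimodule has {\em length at most one} if it is a retract of a free one. It has {\em length at most~$d$} if it is a retract of a bimodule~$M$ that sits in a triangle~$M'\to M\to M''$, with~$M'$ of length at most one and~$M''$ of length at most~$d-1$.
\end{definition}

Recall that~$\bfC$ is {\em smooth} if its diagonal lies in the thick subcategory generated by the representable bimodules. The diagonal then has finite length.

\begin{example}
The standard dg enhancement of the bounded derived category of coherent sheaves is smooth for every separated scheme of finite type over a perfect field, however singular~\cite{Lunts}. So is that of the bounded derived category of a finite-dimensional algebra over a perfect field, whatever its global dimension~\cite{ELS}.
\end{example}

A map of bimodules is a {\em ghost} if it induces zero on cohomology. The following is the usual ghost lemma; see~\cite{Christensen}.

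\begin{proposition}\label{prop:ghost}
If~$M$ has length at most~$d$, then every composite of~$d$ ghosts starting at~$M$ is zero.
\end{proposition}

\begin{proof}
The claim passes to retracts. A map out of a free bimodule is determined by its effect on cohomology, which settles the case~$d=1$. Given a triangle~$M'\to M\to M''$ as in the definition, the first ghost vanishes on~$M'$ and hence factors through~$M''$. Ghosts form an ideal, so the result follows by induction.
\end{proof}

We write~$Q_s=B/B_{<s}$, so that~$Q_0=B$.

\begin{proposition}\label{prop:bar}
The projections~$Q_s\to Q_{s+1}$ are ghosts. If the diagonal has length at most~$d$, then~$B\to Q_d$ is zero.
\end{proposition}

\begin{proof}
Let~$\widetilde B$ be the augmented bar construction, with~$\bfC$ in bar degree~$-1$. Inserting an identity at one end defines a contracting homotopy of its underlying complexes, and this homotopy raises the bar degree by one. It therefore induces a map from~$Q_s=\widetilde B/\widetilde B_{<s}$ to~$Q_{s+1}=\widetilde B/\widetilde B_{<s+1}$, which is a null-homotopy of the projection on underlying complexes. The second statement follows from Proposition~\ref{prop:ghost}.
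\end{proof}

\subsection{The kernel and the image}

From now on in this section, we assume that the diagonal of~$\bfC$ has length at most~$d$, where~$d\geqslant1$. The next result holds in any characteristic.

\begin{proposition}\label{prop:kernel}
Every product of~$d$ elements of the kernel of~$\chi\colon\HH^*(\bfC)\to\rmZ^*(\rmH^*\bfC)$ is zero.
\end{proposition}

\begin{proof}
Elements of the kernel are represented by cocycles in~$F^1$. A product of~$d$ of them is represented by a cocycle in~$F^d$, that is, by a chain map~$B\to\bfC$ that factors through~$Q_d$. It vanishes by Proposition~\ref{prop:bar}.
\end{proof}

\begin{proposition}\label{prop:image}
Let~$\bfD$ be an algebra over~$\bfC$. For every homogeneous~$\eta\in\rmZ^*(\rmH^*\bfD)$ there is a class~$\alpha\in\HH^*(\bfC,\bfD)$ with~$\chi(\alpha)=\eta^{p^d}$.
\end{proposition}

\begin{proof}
If~$p$ and the degree of~$\eta$ are odd, we take~$\alpha=0$. Otherwise, Corollary~\ref{cor:stages} gives a map~$\theta\colon B_{<d+1}\to\bfD[m]$ whose restriction to~$B_0$ is~$\eta^{p^d}$. Denote the inclusions by
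\[
B_0\overset{j}{\longrightarrow}B_{<d}\overset{i}{\longrightarrow}B_{<d+1}
\qquad\text{and}\qquad
B_{<d}\overset{e}{\longrightarrow}B.
\]
By Proposition~\ref{prop:bar}, the map~$e$ has a section~$\sigma$. We set~$\alpha=\theta i\sigma$. Then~$\chi(\alpha)=\theta i\sigma ej$, and it suffices to prove that~$i(\sigma ej-j)=0$.

The map~$\sigma ej-j$ is killed by~$e$, so it factors through the connecting map~$Q_d[-1]\to B_{<d}$. The composite of that connecting map with~$i$ equals
\[
Q_d[-1]\longrightarrow Q_{d+1}[-1]\longrightarrow B_{<d+1},
\]
and this is a ghost by Proposition~\ref{prop:bar}. Thus~$i(\sigma ej-j)$ is a ghost. Its source~$B_0$ is free, so it is zero.
\end{proof}

Together, the last two propositions give the main result.

\begin{theorem}\label{thm:smooth}
Let~$\bfC$ be a dg category over a field of characteristic~$p$ whose diagonal has length at most~$d$. Then the characteristic homomorphism
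\[
\chi\colon\HH^*(\bfC)\longrightarrow\rmZ^*(\rmH^*\bfC)
\]
satisfies~$(\ker\chi)^d=0$, and its image contains the~$p^d$-th power of every homogeneous element. In particular, it is a uniform F-isomorphism for every smooth dg category.
\end{theorem}

\begin{example}
Let~$X$ be a separated scheme of finite type over a perfect field of characteristic~$p$. The graded center of the triangulated category~$\Db(\operatorname{coh}X)$ has the same homogeneous spectrum as the Hochschild cohomology of its standard enhancement.
\end{example}

\subsection{Generators}

Let~$\bfC$ be smooth and pretriangulated, let~$G$ be an object that generates its homotopy category as a thick subcategory, and put~$E=\bfC(G,G)$. Smoothness and Hochschild cohomology are Morita invariant~\cite{Keller,Lunts}: the dg algebra~$E$ is smooth, and restriction is an isomorphism~$\HH^*(\bfC)\to\HH^*(E)$.

\begin{corollary}\label{cor:generator}
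In characteristic~$p$, both of the maps
\[
\HH^*(\bfC)\longrightarrow\rmZ^*(\rmH^*\bfC)\longrightarrow\rmZ^*(\rmH^*E)
\]
are uniform F-isomorphisms. If~$\rmH^*E$ is a finite module over a finitely generated subalgebra of its graded center, then~$\HH^*(\bfC)$ is a finitely generated algebra, and~$\rmH^*\bfC(X,Y)$ is a finite module over it for all~$X$ and~$Y$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:smooth} to~$\bfC$ and to~$E$, and use Proposition~\ref{prop:formal}.

For the second statement, choose finitely many homogeneous generators of the central subalgebra, and lift their~$q$-th powers to~$\HH^*(E)$, for a suitable~$q$. The lifts generate a Noetherian subalgebra~$S$ over which~$\rmH^*E$ is finite. The~$E$-bimodules~$M$ for which~$\Hom^*(M,E)$ is a finite~$S$-module form a thick subcategory. It contains~$E\ot E$, and hence~$E$. So~$\HH^*(E)$ is finite over~$S$. The same argument, applied to each variable and starting from~$G$, shows that~$\rmH^*\bfC(X,Y)$ is finite over~$S$.
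\end{proof}

\subsection{Bimodules that look like the diagonal}

Allowing coefficients in Proposition~\ref{prop:image} also controls the functors that the homotopy category cannot distinguish from the identity.

\begin{corollary}\label{cor:bimodules}
Let~$L$ be a~$\bfC$-bimodule such that~$\rmH^*L\cong\rmH^*\bfC$ as graded bimodules over~$\rmH^*\bfC$. Then the derived tensor power~$L^{\ot p^d}$ is quasi-isomorphic to the diagonal.
\end{corollary}

\begin{proof}
We may take~$L$ to be cofibrant. Its tensor algebra~$\bfD=\bigoplus_{n\geqslant0}L^{\ot n}$, with tensor products over~$\bfC$, is an algebra over~$\bfC$. Let~$\eta_X\in\rmH^0L(X,X)$ correspond to the identity of~$X$. Multiplication by a representative of~$\eta_Y$ is a quasi-isomorphism~$\bfC(-,Y)\to L(-,Y)$ of right modules. By induction, multiplication by~$\eta^n$ is a bijection~$\rmH^*\bfC\to\rmH^*(L^{\ot n})$. Since~$\eta$ commutes with~$\rmH^*\bfC$, it is central in~$\rmH^*\bfD$.

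Put~$q=p^d$. Proposition~\ref{prop:image} gives a map~$\bfC\to\bfD$ of bimodules that sends the identity of each~$X$ to~$\eta_X^q$. Its component~$\bfC\to L^{\ot q}$ induces multiplication by~$\eta^q$ on cohomology, and is therefore a quasi-isomorphism.
\end{proof}

\begin{example}
Let~$\bfC$ be smooth and proper, with Serre bimodule~$\bfC^\vee$. Suppose that~$\bfC$ is~$n$-Calabi--Yau in the weak sense that~$\rmH^*(\bfC^\vee[-n])\cong\rmH^*\bfC$ as graded bimodules. Then~$(\bfC^\vee)^{\ot q}\simeq\bfC[nq]$ for some power~$q$ of~$p$. So~$\bfC$ is fractionally Calabi--Yau at the level of dg bimodules.
\end{example}

\section{Finite-dimensional algebras}\label{sec:algebras}

Let~$A$ be a finite-dimensional algebra with radical~$J$, and let~$\ell\geqslant1$ satisfy~$J^\ell=0$. Throughout this section, all algebras are assumed to have a separable semisimple quotient~$\bar A=A/J$. This is automatic if~$k$ is perfect. We write~$T$ for~$\bar A$ as a left~$A$-module, and
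\[
\rmE(A)=\Ext_A^*(T,T)
\]
for the Yoneda algebra. Hochschild cohomology acts on the bounded derived category of finite-dimensional modules, and evaluation at~$T$ gives maps
\begin{equation}\label{eq:three}
\HH^*(A)\longrightarrow\rmZ^*(\Db(A))\longrightarrow\rmZ^*(\rmE(A)).
\end{equation}
Here the radical can take the place of smoothness. This gives a direct argument and an explicit exponent.

\subsection{The three centers}

The statement about the kernel in the next result is due to Snashall and Solberg~\cite{SS}.

\begin{proposition}\label{prop:yoneda}
The kernel~$I$ of~$\HH^*(A)\to\rmZ^*(\rmE(A))$ satisfies~$I^\ell=0$. In characteristic~$p$, the image contains the~$p^{\ell-1}$-th power of every homogeneous element.
\end{proposition}

\begin{proof}
Let~$M=\End_k(T)$. We use the standard identification of the algebra~$\rmE(A)$ with~$\HH^*(A,M)$, under which our map is induced by~$A\to\bar A\subseteq M$.

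The degree zero part of~$\rmE(A)$ is the separable algebra~$\End_A(T)\cong\bar A^{\op}$, whose centralizer in~$M$ is~$\bar A$. If~$\sum_ie_i\ot e_i'$ is a separability idempotent for it, then
\[
\pi(m)=\sum_ie_ime_i'
\]
is a projection of~$A$-bimodules from~$M$ onto~$\bar A$. Hence~$\HH^*(A,\bar A)$ is a subalgebra of~$\rmE(A)$. It contains every central class~$\eta$, because~$\pi_*\eta=\sum_ie_i\eta e_i'=\eta$.

We now filter~$R=\rmC^*(A,A)$ by the dg ideals~$F^s=\rmC^*(A,J^s)$. Then~$F^\ell=0$, and
\[
\rmH^*(F^s/F^{s+1})=\HH^*(A,J^s/J^{s+1}).
\]
Classes in~$I$ vanish in~$\HH^*(A,\bar A)$. They are therefore represented in~$F^1$, which proves~$I^\ell=0$.

The algebra~$\bar A\ot\bar A^{\op}$ is semisimple, and~$M\cong T\ot T^*$ is a free module of rank one over it. So each~$J^s/J^{s+1}$ is a direct summand of some~$M^r$. It follows that~$\HH^*(A,J^s/J^{s+1})$ is a direct summand of~$\rmE(A)^r$ as a bimodule over~$\HH^*(A,\bar A)$. If~$\eta$ is central in~$\rmE(A)$, and its degree is even or~$p=2$, then its two actions on this bimodule agree. By Proposition~\ref{prop:powers}, the class~$\eta^{p^{\ell-1}}$ lifts to~$\rmH^*(R/F^\ell)=\HH^*(A)$. If~$p$ and the degree are odd, then~$\eta^2=0$, and even~$\eta=0$ when~$\ell=1$.
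\end{proof}

\begin{theorem}\label{thm:algebras}
In characteristic~$p$, both maps in~\eqref{eq:three} are uniform F-isomorphisms. In particular, the three rings have the same homogeneous spectrum. If~$k$ is perfect, and one of them is finitely generated modulo nilpotent elements, then all of them are.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:formal} and~\ref{prop:yoneda}, it is enough to show that the second map has nilpotent kernel. Consider a triangle~$X'\to X\to X''$ and homogeneous central elements with~$\zeta_{X'}=0$ and~$\zeta'_{X''}=0$. Then~$\zeta_X$ factors through~$X\to X''$, and naturality gives~$\zeta_X\zeta'_X=0$.

A bounded complex~$X$ is filtered by the subcomplexes~$J^sX$. Each of the~$\ell$ layers is a complex of~$\bar A$-modules, and hence a finite sum of shifts of summands of~$T$ in~$\Db(A)$. So a product of~$\ell$ central elements that vanish on~$T$ vanishes on~$X$.
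\end{proof}

\begin{example}
Let~$A$ be a block of a finite group over an algebraically closed field of characteristic~$p$. Its Hochschild cohomology is finitely generated. Hence so is~$\rmZ^*(\Db(A))_\red$, and this ring is a purely inseparable extension of~$\HH^*(A)_\red$. Compare~\cite{Linckelmann}.
\end{example}

\subsection{Finite generation}

The theory of support varieties in~\cite{EHSST} rests on the following condition.

\begin{definition}
The algebra~$A$ satisfies~(Fg) if~$\HH^*(A)$ is a finitely generated algebra and~$\rmE(A)$ is a finite module over it.
\end{definition}

\begin{theorem}\label{thm:Fg}
In characteristic~$p$, the following are equivalent.
\begin{enumerate}
\item The algebra~$A$ satisfies~{\rm(Fg)}.
\item There is a finitely generated graded subalgebra of~$\rmZ^*(\Db(A))$ over which~$\Hom^*(X,Y)$ is a finite module for all~$X$ and~$Y$ in~$\Db(A)$.
\item The Yoneda algebra~$\rmE(A)$ is a finite module over a finitely generated graded subalgebra of its graded center.
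\end{enumerate}
\end{theorem}

\begin{proof}
Under~(1), all~$\Hom^*(X,Y)$ are finite over~$\HH^*(A)$, because~$T$ generates~$\Db(A)$ as a thick subcategory. This gives~(2), and evaluation at~$T$ then gives~(3). These implications hold in any characteristic.

Assume~(3), and choose homogeneous generators~$\eta_1,\dots,\eta_r$ of the central subalgebra. By Proposition~\ref{prop:yoneda}, their~$p^{\ell-1}$-th powers lift to~$\HH^*(A)$. The lifts generate a Noetherian subalgebra~$S$ over which~$\rmE(A)$ is finite. We have seen that each~$\HH^*(A,J^s/J^{s+1})$ is a summand of some~$\rmE(A)^{r'}$, so it is finite over~$S$. The long exact sequences of the radical filtration show that~$\HH^*(A)$ is finite over~$S$ as well. This is~(1).
\end{proof}

Condition~(2) refers only to a triangulated category, and~(3) only to a graded ring. We give one application of each point of view.

Let~$\Dsg(A)$ be the quotient of~$\Db(A)$ by the perfect complexes. Skarts{\ae}terhagen~\cite{Skart} proved that~(Fg) is preserved by those singular equivalences of Gorenstein algebras that are of Morita type with level, and thus induced by bimodules. In prime characteristic no bimodule is needed.

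\begin{corollary}
Let~$A$ and~$A'$ be Gorenstein algebras in characteristic~$p$, and suppose that there is a~$k$-linear triangle equivalence~$\Dsg(A)\simeq\Dsg(A')$. Then~$A$ satisfies~{\rm(Fg)} if and only if~$A'$ does. In particular, this holds for self-injective algebras with triangle equivalent stable categories.
\end{corollary}

\begin{proof}
For a Gorenstein algebra and any two bounded complexes, the map from~$\Hom^n$ in~$\Db$ to~$\Hom^n$ in~$\Dsg$ is bijective for all large~$n$, by~\cite[Section~6.3]{Buchweitz}.

Suppose that~$A$ satisfies~(Fg). Choose classes~$\alpha_1,\dots,\alpha_r$ of positive even degrees such that~$\HH^*(A)$ is finite over the subalgebra they generate. They act centrally on~$\Dsg(A)$, and hence on~$\Dsg(A')$. Let~$\widehat E$ be the graded endomorphism ring of~$T'=A'/J'$ in~$\Dsg(A')$. For~$n$ large, the truncation~$\widehat E^{\geqslant n}$ is a finite module over~$k[\alpha_1,\dots,\alpha_r]$, and the ring homomorphism~$\rmE(A')\to\widehat E$ is bijective in degrees at least~$n$.

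After passing to powers, we may assume that all~$\alpha_i$ have degree at least~$n$. Their values on~$T'$ then come from elements~$\eta_i\in\rmE(A')$. These are central, since any commutator with~$\eta_i$ lies in degrees at least~$n$ and maps to zero in~$\widehat E$. The part of~$\rmE(A')$ in degrees below~$n$ is finite-dimensional, so~$\rmE(A')$ is finite over~$k[\eta_1,\dots,\eta_r]$. Theorem~\ref{thm:Fg} applies to~$A'$.
\end{proof}

The second application concerns the passage from the graded algebra~$\gr A=\bigoplus_sJ^s/J^{s+1}$ back to~$A$. We recall a standard fact, valid in any characteristic.

\begin{proposition}\label{prop:koszul}
If~$A/J=k$ and~$\gr A$ is Koszul, then~$\rmE(A)\cong\rmE(\gr A)$ as graded algebras.
\end{proposition}

\begin{proof}
The cobar construction~$\bigoplus_n(J^*)^{\ot n}$ is a dg algebra with cohomology~$\rmE(A)$. The dual of the radical filtration gives it an increasing multiplicative filtration by weight, finite in each degree. The associated graded is the cobar construction of~$\gr A$, whose cohomology in degree~$n$ is concentrated in weight~$n$. The further differentials in the spectral sequence raise the degree and lower the weight, so they vanish. In each degree only one weight occurs, so there are no extension problems.
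\end{proof}

\begin{corollary}\label{cor:koszul}
Let~$A$ be a local algebra with residue field~$k$ of characteristic~$p$, and suppose that~$\gr A$ is Koszul. Then~$A$ satisfies~{\rm(Fg)} if and only if~$\gr A$ does.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:koszul} with Theorem~\ref{thm:Fg}.
\end{proof}

\section{An example in characteristic zero}\label{sec:zero}

Our example is a variant of the quantum exterior algebras of Schulz~\cite{Schulz}. Where he uses a scalar of infinite order, we use a unipotent parameter, which the Yoneda algebra does not see.

Let~$k$ be any field, put~$K=k[x]/(x^2)$ and~$u=1+x$, and consider the~$K$-algebra
\[
A=K\langle y,z\rangle/(y^2,\ z^2,\ zy-uyz).
\]
It is the quotient of a skew polynomial ring over~$K[y]/(y^2)$ by the normal element~$z^2$, so it is free over~$K$ on~$1,y,z,yz$. Thus~$A$ is a local~$k$-algebra of dimension eight, and
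\[
\gr A=k[x,y,z]/(x^2,y^2,z^2).
\]
This is a Koszul algebra. By Proposition~\ref{prop:koszul},
\[
\rmE(A)\cong k\langle X,Y,Z\rangle/(XY+YX,\ XZ+ZX,\ YZ+ZY),
\]
where~$X,Y,Z\in(J/J^2)^*$ are dual to~$x,y,z$. In particular, $\rmE(A)$ is a finite module over the central subalgebra~$k[X^2,Y^2,Z^2]$.

\begin{proposition}\label{prop:example}
There are a module~$M$ and a map~$\pi\colon M\to k$ with the following properties.
\begin{enumerate}
\item The class~$Y^n\pi$ spans~$\Ext^n_A(M,k)\cong k$ for every~$n\geqslant0$.
\item If~$n>0$ and~$(-u)^n\neq1$, then~$\zeta_k\pi=0$ for every~$\zeta\in\rmZ^n(\Db(A))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a unit~$\lambda\in K$, put~$w_\lambda=y+\lambda z$ and~$M_\lambda=A/Aw_\lambda$. We have~$Aw_\lambda=Kw_\lambda\oplus Kyz$, so that~$M_\lambda$ is free over~$K$ on~$1$ and~$z$. The element~$w_\lambda$ annihilates both of these generators. If~$w_\mu$ also annihilates~$M_\lambda$, then so does~$(\lambda-\mu)z$, which forces~$\lambda=\mu$. Hence the modules~$M_\lambda$ are pairwise non-isomorphic, and they all have dimension four.

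Since~$w_\mu w_\lambda=(\lambda+\mu u)yz$, a dimension count shows that the kernel of right multiplication by~$w_\lambda$ is~$Aw_\mu$ with~$\mu=-u^{-1}\lambda$. Put~$\lambda_n=(-u)^{-n}$ and~$M=M_1$. Right multiplication by the elements~$w_{\lambda_n}$ defines a minimal resolution
\[
\cdots\longrightarrow A\xrightarrow{\ w_{\lambda_1}\ }A\xrightarrow{\ w_{\lambda_0}\ }A\longrightarrow M\longrightarrow0,
\]
and the~$n$-th syzygy of~$M$ is~$M_{\lambda_n}$. So~$\Ext_A^n(M,k)$ is spanned by the class~$\pi_n$ of the projection~$M_{\lambda_n}\to k$. We set~$\pi=\pi_0$. The product with~$Y$ is the connecting map of the extension of~$k$ by~$k$ that~$Y$ classifies. It sends~$\pi_n$ to~$\pm Y(w_{\lambda_n})\pi_{n+1}=\pm\pi_{n+1}$. This proves~(1).

For~(2), the class~$\zeta_M$ is represented by a module map~$M_{\lambda_n}\to M$. These modules have the same dimension and are not isomorphic, so the map is not surjective. As~$M$ has simple top, the composite with~$\pi$ is zero. Therefore~$\zeta_k\pi=\pm\pi\zeta_M=0$.
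\end{proof}

We have~$(-u)^n=(-1)^n(1+nx)$. So in characteristic~$p$, the class~$Y^n$ can only come from Hochschild cohomology if~$p$ divides~$n$. This shows that the powers in Proposition~\ref{prop:yoneda} cannot be omitted. In characteristic zero no power helps.

\begin{theorem}\label{thm:zero}
Let~$k$ have characteristic zero. The Yoneda algebra of the eight-dimensional algebra~$A$ is finite over a central polynomial subalgebra. But no positive power of the central element~$Y^2$ comes from~$\HH^*(A)$, or even from~$\rmZ^*(\Db(A))$, and~$A$ does not satisfy~{\rm(Fg)}.
\end{theorem}

\begin{proof}
Here~$(-u)^n\neq1$ for all~$n>0$. By Proposition~\ref{prop:example}, every element of positive degree in~$\rmZ^*(\Db(A))$ annihilates~$\pi$, whereas no power of~$Y$ does. It also follows that~$\HH^{>0}(A)$ annihilates the infinite-dimensional module~$\Ext_A^*(M,k)=\rmE(A)\pi$. Since~$\HH^0(A)$ is finite-dimensional, this module is not finite over~$\HH^*(A)$. So~(Fg) fails.
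\end{proof}

\begin{remark}
The derived endomorphism algebra of the module~$k$ is smooth~\cite{ELS}, and its Hochschild cohomology acts on~$\Db(A)$. So the example shows that positive characteristic is needed in Theorem~\ref{thm:smooth}, as it is in Theorems~\ref{thm:algebras} and~\ref{thm:Fg} and in Corollary~\ref{cor:koszul}. It does not decide whether, for a finite-dimensional algebra in characteristic zero, every homogeneous element of~$\rmZ^*(\Db(A))$ has a power in the image of~$\HH^*(A)$. We leave this question open.
\end{remark}

\end{document}
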